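\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\allowdisplaybreaks

\title{Biorthogonal Abelian Functions of Type $BC_n$\\ with Arbitrary Diagrams and Elliptic Catalan Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the transition matrix from Rains' $BC_n$ biorthogonal abelian functions, with arbitrary diagrams and all parameters free, to a theta function analogue of the monomial symmetric polynomials. The matrix is independent of $n$, and it is characterized by a recursion of Catalan triangle type with explicit elliptic weights. This is the elliptic generalization that Hoshino and Shiraishi proposed for their theorem on one-column Koornwinder polynomials, with the restriction to one column removed. The main step is a closed formula for an elliptic analogue of the generating function of van Diejen's commuting operators. It also gives the general Pieri formula and the branching rule asked for by Rains.
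\end{abstract}

\section{Introduction}

This article deals with the expansion of Rains' $BC_n$ biorthogonal abelian functions \cite{R1,R2}, the elliptic counterparts of the Koornwinder polynomials \cite{K}, in a basis of monomial type. Hoshino and Shiraishi \cite[Theorem 1.1]{HS1} proved that the monomial coefficients of the one-column Koornwinder polynomials $P_{(1^r)}(x\,|\,a,-a,c,-c\,|\,q,t)$ form a single infinite matrix, the same for every number of variables, and that this matrix is a deformed Catalan triangle. They suggested that the theorem should have an elliptic version. Later they allowed general $a,b,c,d$, still for one-column Koornwinder polynomials \cite{HS2}. We prove an elliptic version for all diagrams and with all parameters free.

Let $p,q,t,a,b,c,d,u$ be generic, with $0<|p|<1$. Fix any bound $m\geq1$ on the number of columns, and let $\Lambda_m$ be the set of partitions with at most $m$ parts. For $\lambda\subset(m^n)$ put
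\[
\lambda^*=(n-\lambda'_m,\dots,n-\lambda'_1).
\]
This is a bijection onto $\{\nu\in\Lambda_m\mid\nu_1\leq n\}$. We write $P_\lambda(x|u)$ for Rains' function of $x=(x_1,\dots,x_n)$ with its poles cleared, and $m_\lambda(x|u)$ for a theta function deformation of the monomial symmetric polynomial (Definitions \ref{defP} and \ref{defm}).

The weights of our recursion come from functions $\cL_{\nu\mu}(\xi|u)$, $\nu,\mu\in\Lambda_m$, given in Definition~\ref{defL}. Such a function is zero unless $\nu-\mu\in\{0,\pm1\}^m$. Otherwise it is an explicit sum of $3^k$ completely factorized terms, where $k=\#\{j\mid\nu_j=\mu_j\}$.

\begin{thm}\label{MAIN}
Let ${\bf P}^{(n)}(u)$ and ${\bf m}^{(n)}(u)$ be the column vectors indexed by $\Lambda_m$ whose entries at $\lambda^*$ are $P_\lambda(x|u)$ and $m_\lambda(x|u)$ for $\lambda\subset(m^n)$, and whose other entries are zero. There is exactly one matrix $\cC(u)=(\cC_{\nu\kappa}(u))_{\nu,\kappa\in\Lambda_m}$, independent of $n$, such that
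\begin{equation}\label{STAB}
{\bf P}^{(n)}(u)=\cC(u)\,{\bf m}^{(n)}(u)\qquad\text{for all }n\geq1 .
\end{equation}
It satisfies $\cC_{\nu\kappa}(u)=0$ for $\nu_1>\kappa_1$, and it is characterized by
\begin{subequations}\label{REC}
\begin{gather}
\cC_{\nu,\varnothing}(u)=\delta_{\nu,\varnothing},\label{REC1}\\
\cC_{\nu,\kappa+(1^r)}(tu)=\sum_{\substack{\mu\in\Lambda_m\\ \nu-\mu\in\{0,\pm1\}^m}}\cL^{(r)}_{\nu\mu}(u)\,\cC_{\mu\kappa}(u),\qquad 1\leq r\leq m,\label{REC2}
\end{gather}
\end{subequations}
where $\cL^{(r)}_{\nu\mu}(u)$ is the coefficient of $\xi^{m-r}$ in the Laurent expansion of $\cL_{\nu\mu}(\xi|u)$.
\end{thm}

The proof is in Section \ref{secproof}, and the recursion is solved in Theorem \ref{PATH}. The same weights describe the restriction from $BC_{n+1}$ to $BC_n$.

\begin{thm}\label{BRANCH}
For $\lambda\subset(m^{n+1})$ we have
\[
P_\lambda(x_1,\dots,x_n,\xi\,|\,tu)=\sum_{\mu}\cL_{\lambda^*\mu^*}(\xi|u)\,P_\mu(x_1,\dots,x_n\,|\,u).
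\]
The sum is over $\mu\subset(m^n)$ such that $\mu\subset\lambda$ and $\lambda/\mu$ has at most two boxes in each column. Here $\lambda^*$ is formed with $n+1$ and $\mu^*$ with $n$.
\end{thm}

For $m=1$ the indices are nonnegative integers, and \eqref{REC} is a three term recursion. With the brackets defined at the end of this section, set
\begin{gather*}
A(s)=\frac{\br{abcds/t,abs,acs,ads}}{\br{abcds^2/t,abcds^2}},\qquad
B(s)=\frac{\br{s,bcs/t,bds/t,cds/t}}{\br{abcds^2/t^2,abcds^2/t}},\\
\chi(y)=\frac1{(p;p)_\infty^2}\sum_{k\in\mathbb Z}p^{k(k+1)}y^{2k+1}.
\end{gather*}

\begin{cor}\label{ONE}
For $m=1$ the matrix $\cC(u)$ is upper triangular, $\cC_{0,0}=1$, and
\[
\cC_{i,j}(tu)=f_+(t^{i-1})\,\cC_{i-1,j-1}(u)+f_0(t^i)\,\cC_{i,j-1}(u)+f_-(t^{i+1})\,\cC_{i+1,j-1}(u)
\]
for $j\geq1$, where $\cC_{-1,j-1}=0$ and
\begin{gather*}
f_+(s)=A(s)\frac{\br{bcdus/t,bcdus}\,\chi(u/s)}{\br{bu,cu,du,bcdu/t}\br{a;u}},\qquad
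f_-(s)=B(s)\frac{\br{u/as,tu/as}\,\chi(abcdus/t)}{\br{bu,cu,du,bcdu/t}\br{a;u}},\\
f_0(s)=\frac{\chi(a)}{\br{a;u}}-f_+(s)-f_-(s).
\end{gather*}
\end{cor}

For $p=0$ and $u\to\infty$, this becomes the recursion of \cite[Theorem 1.2]{HS2} after rescaling. Putting also $b=-a$ and $d=-c$ gives \cite[Theorem 1.1]{HS1}. See Section \ref{seclimit}.

\begin{rmk}
For Koornwinder polynomials of arbitrary shape, van Diejen and Emsiz \cite{DE} derived a branching rule from Mimachi's Cauchy formula \cite{Mi} and van Diejen's Pieri formulas \cite{D2,Sa}. The Koornwinder limit of Theorem \ref{MAIN} follows from their work, and we use their strategy.

At the elliptic level the missing ingredient was the Pieri formula. Rains \cite[Section 9]{R1} restricted the terms that can occur in the general Pieri and branching expansions, noted that his Cauchy identity converts one expansion into the other, and left their explicit form as an open problem. He later constructed the underlying space of difference operators by a Fourier transform for elliptic double affine Hecke algebras \cite[Section 8]{R3}. Our contribution is a closed formula for all the coefficients (Theorems \ref{DIFF} and \ref{PIERI}), which to our knowledge is new in more than one variable. Its shape is modelled on van Diejen's operators \cite{D1}. The recurrence in one variable goes back to Spiridonov and Zhedanov \cite{SZ}, and our monomials adapt the interpolation functions of Ito and Noumi \cite{IN}.
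\end{rmk}

\begin{rmk}
For $m\geq2$, Theorem \ref{MAIN} asserts only block triangularity, with respect to the first part. We do not claim triangularity in the dominance order before the Koornwinder limit is taken.
\end{rmk}

The plan is as follows. Section \ref{secsum} states the transition formulas and deduces Theorems \ref{MAIN} and \ref{BRANCH} from them. Section \ref{secrains} lists the results of Rains that we use. Sections \ref{secop} and \ref{secadj} contain the main work, the proofs of the difference equation and the Pieri formula. Section \ref{secpath} solves the recursion, and Section \ref{secdeg} treats special and degenerate cases.

We use the notation
\begin{gather*}
(z;p)_\infty=\prod_{k\geq0}(1-p^kz),\qquad \theta(z)=(z;p)_\infty(p/z;p)_\infty,\qquad \br z=-z^{-1/2}\theta(z),\\
\br{z_1,\dots,z_k}=\br{z_1}\cdots\br{z_k},\qquad \br{z;y}=\br{zy,z/y},\qquad \br z_k=\br{z,qz,\dots,q^{k-1}z}.
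\end{gather*}
Thus $\br{1/z}=-\br z$, $\br{pz}=-p^{-1/2}z^{-1}\br z$ and $\br{z;y}=\br{1/z;y}=-\br{y;z}$. Roots of monomials are computed from fixed logarithms of the letters. The products of brackets below are single valued in the variables. An expression such as $u/as$ means $u/(as)$.

\section{Summary of transition formulas and proof of Theorem \ref{MAIN}}\label{secsum}

\subsection{The difference operator $\cD(\xi)$}

Put $\alpha=(abcd/q)^{1/2}$ and define $v$ by $t^{2n-2}abcduv=q$. For $\lambda\in\Lambda_n$, let $R_\lambda(x|u)$ be the biorthogonal function written $\tilde R^{(n)}_\lambda(x;a{:}b,c,pd;u,v;q,t;p)$ in \cite{R1}. When $u$ is changed, $v$ changes with it. A hat denotes the involution
\[
(a,b,c,d,u)\longmapsto(\hat a,\hat b,\hat c,\hat d,\hat u)=(\alpha,\ ab/\alpha,\ ac/\alpha,\ ad/\alpha,\ u\alpha/a),
\]
for which $\hat\alpha=a$. For $\mu\in\Lambda_n$ put $x_i(\mu)=aq^{\mu_i}t^{n-i}$ and $\hat x_i(\mu)=\alpha q^{\mu_i}t^{n-i}$.

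\begin{dfn}\label{defD}
Let $\xi\in\mathbb C^*$, $w=1/\alpha ut^{n-1}$ and $\rho_k=t^{n-1-k}u$. Set
\[
\gamma(z)=\frac{\br{tz}}{\br z},\quad g_s(z)=\frac{\br{qsz}}{\br{z/s}},\quad
G(z)=\br{az,bz,cz,dz}\br{wz;\xi},\quad \omega(z)=\frac{G(z)}{\br{z^2,qz^2}}.
\]
For $\ve\in\{0,\pm1\}^n$ let $J=\{j\mid\ve_j\neq0\}$, $K=\{l\mid\ve_l=0\}$ and $z_j=x_j^{\ve_j}$ for $j\in J$. Define
\begin{align*}
V_\ve(x)={}&\prod_{j\in J}\br{uz_j,quz_j}\,\omega(z_j)\prod_{l\in K}\br{x_l;u}
\prod_{\{i,j\}\subset J}\gamma(z_iz_j)\gamma(qz_iz_j)\prod_{j\in J,\,l\in K}\gamma(z_jx_l)\gamma(z_j/x_l),\\
U_K(x)={}&\sum_{K=I\sqcup H}\ \sum_{\sigma\in\{\pm1\}^I}(-1)^{|I|}\,
\frac{G(\rho_0)G(\rho_1)\cdots G(\rho_{k-1})}{\prod_{l\in H}\br{x_l;\rho_{k-1}}}\prod_{i\in I}\omega(z_i)g_{\rho_k}(z_i)\\
&\qquad\times\prod_{\{i,j\}\subset I}\gamma(z_iz_j)\gamma(1/qz_iz_j)\prod_{i\in I,\,l\in H}\gamma(z_ix_l)\gamma(z_i/x_l).
\end{align*}
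In the last sum $k=|H|$ and $z_i=x_i^{\sigma_i}$. Products over $\{i,j\}$ run over two-element subsets. With $T^\ve f(x)=f(q^{\ve_1}x_1,\dots,q^{\ve_n}x_n)$, put
\[
\cD(\xi)=\sum_{\ve\in\{0,\pm1\}^n}V_\ve(x)U_K(x)T^\ve,\qquad
\cN=\prod_{i=0}^{n-1}\br{aut^i,but^i,cut^i,dut^i}\br{\alpha t^i;\hat u}.
\]
\end{dfn}

\begin{thm}\label{DIFF}
For $\lambda\in\Lambda_n$ we have
\[
\cD(\xi)R_\lambda(x|qu)=\cN\prod_{i=1}^n\frac{\br{\xi;\hat x_i(\lambda)}}{\br{\hat u;\hat x_i(\lambda)}}\;R_\lambda(x|u).
\]
\end{thm}

\subsection{The Pieri formula and the weights $\cL_{\nu\mu}$}

For $\mu,\mu+\ve\in\Lambda_n$ with $\ve\in\{0,\pm1\}^n$, put
\begin{equation}\label{defM}
\cM_{\mu+\ve,\mu}(\xi|u)=\widehat V_\ve(\hat x(\mu))\,\widehat U_K(\hat x(\mu))\big/\widehat\cN .
\end{equation}
Let $\cM_{\nu\mu}=0$ if $\nu-\mu\notin\{0,\pm1\}^n$. These functions are holomorphic in $\xi\in\mathbb C^*$, since $\xi$ enters only through $G$.

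\begin{thm}\label{PIERI}
For $\mu\in\Lambda_n$ we have
\[
\prod_{i=1}^n\frac{\br{\xi;x_i}}{\br{u;x_i}}\;R_\mu(x|u)=\sum_{\nu\in\Lambda_n}\cM_{\nu\mu}(\xi|u)\,R_\nu(x|qu).
\]
\end{thm}

Theorems \ref{DIFF} and \ref{PIERI} are proved in Section \ref{secadj}. From now on a tilde denotes the replacement of $(n,q,t)$ by $(m,t,q)$, with $a,b,c,d,u$ unchanged.

\begin{dfn}\label{defL}
For $\nu,\mu\in\Lambda_m$ set $\cL_{\nu\mu}(\xi|u)=\widetilde\cM_{\nu\mu}(\xi|u)$.
\end{dfn}

Let $y=(y_1,\dots,y_m)$ and $\psi(z)=\prod_{j=1}^m\br{z;y_j}$. Then Theorem \ref{PIERI} gives
\begin{equation}\label{PL}
\frac{\psi(\xi)}{\psi(u)}\,\widetilde R_\mu(y|u)=\sum_{\nu\in\Lambda_m}\cL_{\nu\mu}(\xi|u)\,\widetilde R_\nu(y|tu).
\end{equation}

\subsection{Two expansions of the kernel function}

Put
\[
\Psi(x;y|u)=\prod_{i=1}^n\frac{\psi(x_i)}{\psi(t^{-i}u)}.
\]
As a function of $y$ it lies in the space $\widetilde\cA_n(u)$ of Section \ref{secrains}. This space has the basis $\widetilde R_\nu(y|u)$, $\nu_1\leq n$.

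\begin{dfn}\label{defP}
Define $P_\lambda(x|u)$ by
\begin{equation}\label{PsiP}
\Psi(x;y|u)=\sum_{\lambda\subset(m^n)}P_\lambda(x|u)\,\widetilde R_{\lambda^*}(y|u).
\end{equation}
\end{dfn}

By Rains' Cauchy identity, recalled as (R5) below, $P_\lambda(x|u)$ is a nonzero constant multiple of
\[
R_\lambda(x|q^mt^{-n}u)\prod_{i=1}^n\prod_{k=0}^{m-1}\br{x_i;q^kt^{-n}u}.
\]
So Definition \ref{defP} only fixes a normalization of the biorthogonal functions. Formulas \eqref{Cauchy} and \eqref{Pempty} give this normalization as a product.

For $0\leq r\leq m$ consider the orbit sums
\[
\vartheta_r(z)=\sum_{k\equiv\pm r\ ({\rm mod}\ 2m)}p^{(k^2-r^2)/4m}z^k .
\]
At $p=0$ they reduce to $\vartheta_0=1$ and $\vartheta_r=z^r+z^{-r}$ for $r>0$. Put
\[
\phi_m(z;s)=\vartheta_m(z)/\vartheta_m(s),\qquad \phi_r(z;s)=\vartheta_r(z)-\vartheta_r(s)\phi_m(z;s)\quad(0\leq r<m).
\]

\begin{dfn}\label{defm}
For $\lambda\subset(m^n)$ set
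\[
m_\lambda(x|u)=\sum_{(r_1,\dots,r_n)}\ \prod_{i=1}^n\phi_{r_i}(x_i;t^{k_i-n}u),\qquad k_i=\#\{j<i\mid r_j=m\},
\]
where the sum is over the distinct permutations of $(\lambda_1,\dots,\lambda_n)$.
\end{dfn}

\begin{lem}\label{lemm}
Let $e_r(y)$ be the coefficient of $z^{m-r}$ in $\psi(z)$, and for $\kappa\in\Lambda_m$ let
\[
F_\kappa(y|u)=\prod_{k=1}^{\kappa_1}\frac{e_{\kappa'_k}(y)}{\psi(t^{-k}u)}.
\]
Then $\Psi(x;y|u)=\sum_{\lambda\subset(m^n)}m_\lambda(x|u)F_{\lambda^*}(y|u)$.
\end{lem}

\begin{proof}
We have $\psi(1/z)=\psi(z)$ and $\psi(pz)=(pz^2)^{-m}\psi(z)$. Comparing Laurent coefficients gives $\psi=\sum_{r=0}^me_{m-r}\vartheta_r$. Hence
\[
\psi(z)=\psi(s)\phi_m(z;s)+\sum_{r=0}^{m-1}e_{m-r}(y)\phi_r(z;s).
\]
Apply this to $\psi(x_1),\dots,\psi(x_n)$ in turn. Start with $s=t^{-n}u$, and multiply $s$ by $t$ each time the term $\phi_m$ is chosen. If $\lambda$ has $k$ parts equal to $m$, its permutations contribute
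\[
m_\lambda(x|u)\prod_{l=0}^{k-1}\psi(t^{l-n}u)\prod_{i:\,\lambda_i<m}e_{m-\lambda_i}(y).
\]
The diagram $\lambda^*$ has $n-k$ columns, whose lengths are the nonzero numbers $m-\lambda_i$. Division by $\prod_{i=1}^n\psi(t^{-i}u)$ gives the lemma.
\end{proof}

\subsection{Proofs of the main theorems}\label{secproof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Each $e_r$ lies in the space $\widetilde\Theta_1$ of Section \ref{secrains}, so $F_\kappa\in\widetilde\cA_{\kappa_1}(u)$. We may therefore define $\cC(u)$ by
\begin{equation}\label{defC}
F_\kappa(y|u)=\sum_{\nu\in\Lambda_m}\cC_{\nu\kappa}(u)\,\widetilde R_\nu(y|u),
\end{equation}
and then $\cC_{\nu\kappa}=0$ for $\nu_1>\kappa_1$. This definition does not involve $n$. Inserting \eqref{defC} into Lemma \ref{lemm} and comparing with \eqref{PsiP}, we get
\[
P_\lambda(x|u)=\sum_{\mu\subset(m^n)}\cC_{\lambda^*\mu^*}(u)\,m_\mu(x|u).
\]
These are the rows of \eqref{STAB} with $\nu_1\leq n$. The other rows read $0=0$ by block triangularity.

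The $P_\lambda$ are linearly independent by (R1) and (R5). Hence the $m_\mu$, which are equal in number, form a basis of the same space. Taking $n\geq\kappa_1$, we see that \eqref{STAB} determines $\cC_{\nu\kappa}$.

We have $F_\varnothing=1=\widetilde R_\varnothing$, which is \eqref{REC1}. Moreover
\[
F_{\kappa+(1^r)}(y|tu)=\frac{e_r(y)}{\psi(u)}\,F_\kappa(y|u).
\]
Expand the right side using \eqref{defC} and the coefficient of $\xi^{m-r}$ in \eqref{PL}. This gives \eqref{REC2}. Every element of $\Lambda_m$ is a sum of columns, so \eqref{REC} determines $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BRANCH}]
Apply \eqref{PsiP} and \eqref{PL} to
\[
\Psi(x_1,\dots,x_n,\xi;y|tu)=\frac{\psi(\xi)}{\psi(u)}\,\Psi(x_1,\dots,x_n;y|u),
\]
and compare the coefficients of $\widetilde R_{\lambda^*}(y|tu)$. The condition $\lambda^*-\mu^*\in\{0,\pm1\}^m$ says that $\lambda'_j-\mu'_j\in\{0,1,2\}$ for all $j$.
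\end{proof}

\section{Rains' biorthogonal functions and their Cauchy identity}\label{secrains}

The Weyl group $W_n$ acts by permuting and inverting the $x_i$. We call a function periodic if it is invariant under each shift $x_i\mapsto px_i$. For any $m\geq0$, let $\Theta_m$ be the space of $W_n$-invariant holomorphic functions on $(\mathbb C^*)^n$ that are multiplied by $(px_i^2)^{-m}$ under $x_i\mapsto px_i$. Its dimension is $\binom{m+n}n$. Let $\cA_m(u)$ be the space of functions $f$ such that
\[
\overline f(x)=f(x)\prod_{i=1}^n\prod_{k=1}^m\br{x_i;q^{-k}u}
\]
belongs to $\Theta_m$. Put $\zeta_i(\mu|u)=ut^{i-1}q^{-\mu_i}$. Finally, with $\tau_i=s_0t^{n-i}$, set
\begin{align*}
\Delta_\mu(s_0,\dots,s_k)={}&\prod_{i=1}^n\left(\frac{\br{q^{2\mu_i}\tau_i^2}}{\br{\tau_i^2}}\prod_{r=0}^k\frac{\br{\tau_is_r}_{\mu_i}}{\br{q\tau_i/s_r}_{\mu_i}}\right)\\
&\times\prod_{i<j}\prod_{\pm}\frac{\br{q^{\mu_i\pm\mu_j}\tau_i\tau_j^{\pm1}}}{\br{\tau_i\tau_j^{\pm1}}}\,
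\frac{\br{t\tau_i\tau_j^{\pm1}}_{\mu_i\pm\mu_j}}{\br{q\tau_i\tau_j^{\pm1}/t}_{\mu_i\pm\mu_j}} .
\end{align*}
In (R4) and (R5) this is Rains' $\Delta$-symbol written out row by row. We use the following results from \cite[Sections 3 and 5]{R1}; see also the summary in \cite{BR}.

\begin{itemize}
\item[(R1)] \emph{Triangularity.} Let $\lambda,\mu\subset(m^n)$. Then $R_\lambda(x|u)\in\cA_m(u)$. The value $\overline R_\lambda(\zeta(\mu|u))$ is zero if $\mu\not\subset\lambda$ and nonzero if $\mu=\lambda$. This is inherited from the interpolation functions $R^*_\kappa$, $\kappa\subset\lambda$, of which $R_\lambda$ is a combination with nonzero top coefficient.

\item[(R2)] \emph{Ellipticity.} $R_\lambda$ is meromorphic in the parameters and invariant under $(b,c)\mapsto(pb,c/p)$.

\item[(R3)] \emph{Evaluation symmetry.} We have $R_\varnothing=1$ and $R_\lambda(x(\mu)|u)=\widehat R_\mu(\hat x(\lambda)|\hat u)$.

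\item[(R4)] \emph{Biorthogonality} \cite[Theorem 5.8]{R1}. Suppose $ab=q^{-M}t^{1-n}$ with $M\in\mathbb Z_{\geq0}$, the parameters being otherwise generic, and put
\[
(f,f^\dagger)_{u,v}=\sum_{\mu\subset(M^n)}\Delta_\mu(a,b,c,d,u,v)\,f(x(\mu))f^\dagger(x(\mu)).
\]
For $\lambda,\kappa\subset(M^n)$, the pairing $(R_\lambda(x|u),R_\kappa(x|v))_{u,v}$ is nonzero exactly when $\lambda=\kappa$.

\item[(R5)] \emph{Cauchy identity} \cite[Theorem 5.11]{R1}. With $u'=q^mt^{-n}u$, the coefficients in \eqref{PsiP} are
\begin{equation}\label{Cauchy}
P_\lambda(x|u)=\Delta_\lambda\bigl(\alpha,\,q^{-m}t^{1-n}/\alpha,\,\alpha u'/a,\,ta/\alpha u\bigr)\,P_\varnothing(x|u)\,R_\lambda(x|u'),
\end{equation}
and $P_\varnothing(x|u)$ is a nonzero constant times $\prod_{i=1}^n\prod_{k=1}^m\br{x_i;q^{-k}u'}$.
\end{itemize}

By (R1), the $R_\kappa$ with $\kappa\subset(m^n)$ form a basis of $\cA_m(u)$. We need two more simple facts.

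\begin{lem}\label{lemspan}
{\rm(i)} Let $\lambda\subset(m^n)$ and $f\in\cA_m(u)$. If $\overline f(\zeta(\mu|u))=0$ for all $\mu\subset(m^n)$ with $\mu\not\subset\lambda$, then $f$ is a combination of the $R_\kappa(x|u)$ with $\kappa\subset\lambda$.

{\rm(ii)} An element of $\Theta_m$ that vanishes at $\hat x(\lambda)$ for all $\lambda\in\Lambda_n$ is zero.
\end{lem}

\begin{proof}
(i) Otherwise take a maximal $\kappa\not\subset\lambda$ occurring in $f$. Then $\overline f(\zeta(\kappa|u))\neq0$ by (R1).

(ii) Let $\lambda_1,\dots,\lambda_n$ run independently over $n$ disjoint blocks of $m+1$ consecutive nonnegative integers, arranged in decreasing order. In one variable, a nonzero element of $\Theta_m$ has at most $m$ zeros up to $z\mapsto pz$ and $z\mapsto1/z$. Apply this to each variable in turn.
\end{proof}

\section{Cancellation of poles and triangularity of $\cD(\xi)$}\label{secop}

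\subsection{The terms of the operator}

We treat $\cD=\cD(\xi)$ together with the operator that will turn out to be its adjoint. Put $u^\dagger=v/q$. Let $V_\ve^\dagger$ be obtained from $V_\ve$ by replacing $u$ by $u^\dagger$, and therefore $w$ by $q/w$. Define
\[
\cD^\dagger=\sum_\ve V^\dagger_\ve(x)U_K(x)T^\ve ,
\]
with the \emph{same} functions $U_K$ as in $\cD$.

A term of either operator is given by a decomposition $\{1,\dots,n\}=J\sqcup I\sqcup H$ and a choice of $z_i\in\{x_i,1/x_i\}$ for each $i\in J\cup I$. Let $k=|H|$, and note that $\br{uz,quz}=\br{z;u}g_u(z)$. The coefficient of the term is the product of the following factors.
\begin{itemize}
\item The constant $G(\rho_0)\cdots G(\rho_{k-1})$.
\item The prefactor, which is $\prod_{i=1}^n\br{x_i;u}$ for $\cD$ and $\prod_{i=1}^n\br{x_i;u^\dagger}$ for $\cD^\dagger$.
\item The one-body factors
\[
\omega(z_j)h(z_j)\quad(j\in J),\qquad-\omega(z_i)g_{\rho_k}(z_i)\quad(i\in I),\qquad1/\br{x_l;\rho_{k-1}}\quad(l\in H),
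\]
where $h=g_u$ for $\cD$ and $h=g_{u^\dagger}\,g_{\xi/w}\,g_{1/\xi w}$ for $\cD^\dagger$.
\item The two-body factors. These are $\gamma(z_iz_j)\gamma(qz_iz_j)$ for $\{i,j\}\subset J$, then $\gamma(z_iz_j)\gamma(1/qz_iz_j)$ for $\{i,j\}\subset I$, and $\gamma(z_ix_l)\gamma(z_i/x_l)$ for $(i,l)$ in $J\times I$, $J\times H$ or $I\times H$.
\end{itemize}

\begin{lem}\label{lemelem}
The following statements hold for both operators.
\begin{itemize}
\item[\rm(i)] The coefficient of each term is periodic, and so is $U_K\prod_{l\in K}\br{x_l;u}$.
\item[\rm(ii)] $g_s(z)g_s(1/qz)=h(z)h(1/qz)=1$.
\item[\rm(iii)] If $qz^2=p^\delta$ with $\delta\in\{0,1\}$, then $h(z)=(s/u)^\delta g_s(z)$.
\end{itemize}
\end{lem}

\begin{proof}
We use $w^2=v/u$. Under $z\mapsto pz$, the functions
\[
\gamma(z),\quad g_s(z),\quad h(z),\quad\br{z;s},\quad\omega(z)
\]
are multiplied by $1/t$, $1/qs^2$, $1/qu^2$, $1/pz^2$ and $pq\rho_0^2z^2$ respectively. So the one-body factor of an index, together with its share of the prefactor, is multiplied by $t^{2n-2}$, $t^{2k}$ or $1$ according as the index lies in $J$, $I$ or $H$.

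An index in $J$ gains $t^{-2}$ from its two-body factor with each other index. An index in $I$ gains $t^{-2}$ from each index in $H$ and nothing from the others. An index in $H$ gains nothing. This proves (i).

Statement (ii) follows from $\br{1/z}=-\br z$. For (iii), write $g_s(z)=q^{-1/2}s^{-1}\theta(qsz)/\theta(z/s)$. This equals $-q^{-1/2}/z$ if $qz^2=1$, and $q^{-1/2}/s$ if $qz^2=p$. The first value is independent of $s$ and has square $1$. The second gives $h(z)=q^{-1/2}/u$ for both choices of $h$.
\end{proof}

We call the components of the hypersurfaces $x_i^2\in p^{\mathbb Z}$ and $x_ix_j^{\pm1}\in p^{\mathbb Z}$ $(i\neq j)$ mirrors. A periodic $W_n$-invariant function is even under a reflection fixing a given mirror pointwise. Hence it cannot have a simple pole along that mirror.

\begin{lem}\label{lemU}
The function $U_K$ has at most simple poles, and only along $qx_i^{\pm2}\in p^{\mathbb Z}$ and $qx_i^{\pm1}x_j^{\pm1}\in p^{\mathbb Z}$, where $i,j\in K$, $i\neq j$, and the signs are independent.
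\end{lem}

\begin{proof}
All poles of the terms are simple. Since $U_K$ is invariant under permuting and inverting its variables, Lemma \ref{lemelem}(i) shows that it has no poles along mirrors. By symmetry and periodicity, it remains to exclude a pole at $x_1=\rho_k$, where $1\in K$.

Two kinds of terms have this pole: those with $1\in I$, $z_1=x_1$ and $|H|=k$, and those with $1\in H$ and $|H|=k+1$. Moving the index $1$ from $I$ to $H$ pairs them off. In such a pair, the singular factors
\[
-\omega(x_1)g_{\rho_k}(x_1)\qquad\text{and}\qquad G(\rho_k)/\br{x_1;\rho_k}
\]
have the opposite leading parts $\mp G(\rho_k)/\br{\rho_k^2,x_1/\rho_k}$. The remaining factors agree at $x_1=\rho_k$, because
\begin{gather*}
\frac{\gamma(\rho_kx_l)\gamma(\rho_k/x_l)}{\br{x_l;\rho_{k-1}}}=\frac1{\br{x_l;\rho_k}},\\
g_{\rho_k}(z_i)\,\gamma(1/q\rho_kz_i)=\frac{\br{q\rho_{k+1}z_i}}{\br{z_i/\rho_k}}=g_{\rho_{k+1}}(z_i)\,\gamma(z_i/\rho_k)
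\end{gather*}
for the other indices $l\in H$ and $i\in I$. So the residues cancel.
\end{proof}

\subsection{Action on the spaces $\cA_m(u)$}

\begin{prp}\label{prphol}
We have $\cD\cA_m(qu)\subset\cA_m(u)$ and $\cD^\dagger\cA_m(qu^\dagger)\subset\cA_m(u^\dagger)$.
\end{prp}

\begin{proof}
We write the proof for $\cD$. It applies equally to $\cD^\dagger$, with the bars formed using $u^\dagger$.

Let $f\in\cA_m(qu)$. Then $\cD f$ is periodic and $W_n$-invariant. Telescoping gives
\begin{equation}\label{barD}
\overline{\cD f}=\sum_\ve\overline V_\ve\,U_K\,T^\ve\overline f .
\end{equation}
Here $\overline f$ is formed with $qu$ and $\overline{\cD f}$ with $u$. The function $\overline V_\ve$ is $V_\ve$ with $\br{uz_j,quz_j}$ replaced by $\br{q^{-m}uz_j,q^{1-m}uz_j}$ and $\br{x_l;u}$ replaced by $\br{x_l;q^{-m}u}$.

Hence $\overline{\cD f}$ has at most simple poles, along mirrors and along the hypersurfaces of Lemma \ref{lemU}. Mirrors are excluded by invariance. By symmetry and periodicity, two cases remain.

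\emph{The hypersurface $qx_1^2=p^\delta$ with $\delta\in\{0,1\}$.} The singular terms have $z_1=x_1$ and either $1\in J$ or $1\in I$. Pair them by moving the index $1$ from $J$ to $I$, and compare the first term of a pair with the second on the hypersurface.

The values of $f$ agree, since $qx_1=p^\delta/x_1$. By Lemma \ref{lemelem}(iii), the one-body factors have ratio $-(\rho_k/u)^\delta=-t^{\delta(n-1-k)}$. Each other index $j\in J$ contributes the ratio $\gamma(qx_1z_j)/\gamma(z_j/x_1)=t^{-\delta}$. Each other index $i\in I$ contributes $\gamma(x_1/z_i)/\gamma(1/qx_1z_i)=t^{-\delta}$. There are $n-1-k$ such indices in all, and the indices in $H$ contribute $1$. So the total ratio is $-1$, and the residues cancel.

\emph{The hypersurface $qx_1x_2=1$.} The singular terms have $z_1=x_1$, $z_2=x_2$ and either $\{1,2\}\subset J$ or $\{1,2\}\subset I$. Pair them by moving both indices.

The factors $\gamma(qx_1x_2)$ and $\gamma(1/qx_1x_2)$ have opposite residues. The values of $f$ agree, since $(qx_1,qx_2)=(1/x_2,1/x_1)$. The products of the one-body factors agree by Lemma \ref{lemelem}(ii). In both terms, the two-body factors linking $\{1,2\}$ to a third index $l$ multiply to
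\[
\prod_{i=1}^2\gamma(z_lx_i)\gamma(z_l/x_i)\quad(l\in J),\qquad\prod_{i=1}^2\gamma(x_ix_l)\gamma(x_i/x_l)\quad(l\in I\cup H).
\]
So the residues cancel again, and $\overline{\cD f}$ is holomorphic.
\end{proof}

\subsection{Triangularity}

For a monomial $Y=x_i^{\pm1}x_j^{\pm1}$ with $i<j$ and independent signs, define $k(Y)$ by $T^\ve Y=q^{k(Y)}Y$. The two-body part of each of $V_\ve$, $\overline V_\ve$ and $V_\ve^\dagger$ is
\begin{equation}\label{Gamma}
\Gamma_\ve(x)=\prod_{Y:\,k(Y)>0}\ \prod_{l=0}^{k(Y)-1}\gamma(q^lY).
\end{equation}
Since $\gamma(1/t)=0$, at points where no denominator vanishes we have
\begin{equation}\label{zero}
\Gamma_\ve(x)=0\quad\text{if } x_i/x_j=q^{-l}/t\text{ for some }i\neq j\text{ and }0\leq l<\ve_i-\ve_j .
\end{equation}
By genericity and Lemma \ref{lemU}, the functions $V_\ve$, $\overline V_\ve$, $V_\ve^\dagger$ and $U_K$ are regular at all the points $x(\mu)$, $\zeta(\mu|u)$ and $\zeta(\mu|u^\dagger)$.

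\begin{prp}\label{prptri}
We have
\begin{equation}\label{tri}
\cD(\xi)R_\lambda(x|qu)=\sum_{\kappa\subset\lambda}E_{\lambda\kappa}(\xi)R_\kappa(x|u),\qquad
E_{\lambda\lambda}(\xi)=E_\lambda\prod_{i=1}^n\br{\hat x_i(\lambda);\xi},
\end{equation}
where $E_\lambda$ is independent of $\xi$, and $E_\varnothing=\prod_{i=0}^{n-1}\br{aut^i,but^i,cut^i,dut^i}$. Likewise, $\cD^\dagger R_\lambda(x|v)$ is a combination of the $R_\kappa(x|v/q)$ with $\kappa\subset\lambda$.
\end{prp}

\begin{proof}
Let $\lambda,\mu\subset(m^n)$, and evaluate \eqref{barD} at $\zeta(\mu|u)$. The term $\ve$ involves $\overline f(\zeta(\kappa|qu))$, where $\kappa_i=\mu_i+1-\ve_i\geq\mu_i$. We claim that its coefficient vanishes unless $\kappa$ is a partition contained in $(m^n)$.

If $\kappa_i<\kappa_{i+1}$, this follows from \eqref{zero} with $j=i+1$ and $l=\mu_i-\mu_{i+1}$. If $\kappa_1>m$, then $(\mu_1,\ve_1)$ is $(m,0)$, $(m,-1)$ or $(m-1,-1)$. In these cases the factor $\br{x_1;q^{-m}u}$, $\br{q^{-m}u/x_1}$ or $\br{q^{1-m}u/x_1}$ of $\overline V_\ve$ vanishes respectively. This proves the claim.

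Now take $f=R_\lambda(x|qu)$. If $\mu\not\subset\lambda$, then $\kappa\not\subset\lambda$, and every term vanishes by (R1). Lemma \ref{lemspan}(i) gives the expansion in \eqref{tri}. The same argument applies to $\cD^\dagger$.

If $\mu=\lambda$, only the term $\ve=(1^n)$ survives. It depends on $\xi$ only through the factors $\br{w\zeta_i(\lambda|u);\xi}$, and $w\zeta_i(\lambda|u)=1/\hat x_i(\lambda)$. By (R1) this gives the form of $E_{\lambda\lambda}$.

For $\lambda=\varnothing$ take $m=0$. Then
\[
E_{\varnothing\varnothing}=V_{(1^n)}(u,tu,\dots,t^{n-1}u)=\prod_{i=0}^{n-1}G(t^iu),
\]
where we have used $\prod_{i=1}^{j-1}\gamma(st^{i+j-2})=\br{st^{2j-2}}/\br{st^{j-1}}$ with $s=u^2$ and $s=qu^2$.
\end{proof}

\section{The difference equation and the Pieri formula}\label{secadj}

\subsection{Adjointness}

\begin{lem}\label{lembd}
For $\mu\in\Lambda_n$, both $V_\ve(x(\mu))$ and $V^\dagger_\ve(x(\mu))$ vanish unless $\mu+\ve\in\Lambda_n$. If $ab=q^{-M}t^{1-n}$ and $\mu\subset(M^n)$, they vanish unless also $\mu+\ve\subset(M^n)$.
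\end{lem}

\begin{proof}
If $\mu_i+\ve_i<\mu_{i+1}+\ve_{i+1}$, apply \eqref{zero} to $x_{i+1}/x_i$. If $\mu_n=0$ and $\ve_n=-1$, the factor $\br{a/x_n}$ vanishes. Under the extra hypothesis, if $\mu_1=M$ and $\ve_1=1$, the factor $\br{bx_1}$ vanishes.
\end{proof}

\begin{prp}\label{prpadj}
If $ab=q^{-M}t^{1-n}$, there is a constant $C$, independent of $f$ and $f^\dagger$, such that
\[
(\cD f,f^\dagger)_{u,v}=C\,(f,\cD^\dagger f^\dagger)_{qu,v/q}.
\]
\end{prp}

\begin{proof}
Put $\Delta^\circ_\mu=\Delta_\mu(a,b,c,d,u,u^\dagger)$. Up to factors independent of $\mu$, the weights of the two pairings are $\Delta^\circ_\mu\prod_i\br{x_i(\mu);u^\dagger}$ and $\Delta^\circ_\mu\prod_i\br{x_i(\mu);u}$ respectively.

Let $\mu$ and $\mu+\ve$ be partitions in $(M^n)$, and write $x=x(\mu)$ and $x'=x(\mu+\ve)$. Then $U_K(x)=U_K(x')$. By Lemma \ref{lembd}, it suffices to prove
\begin{equation}\label{adj}
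\Delta^\circ_\mu\,V_\ve(x)\prod_{i=1}^n\br{x_i;u^\dagger}=\Delta^\circ_{\mu+\ve}\,V^\dagger_{-\ve}(x')\prod_{i=1}^n\br{x'_i;u}.
\end{equation}

Put $\omega^\circ(z)=\br{az,bz,cz,dz,uz,u^\dagger z}/\br{z^2,qz^2}$. Raising $\mu_i$ by one multiplies the $i$th one-body factor of $\Delta^\circ_\mu$ by $\omega^\circ(x_i)/\omega^\circ(1/qx_i)$. Raising $\mu_i\pm\mu_j$ by one multiplies the corresponding two-body factor by $\gamma(Y)/\gamma(1/qY)$, where $Y=x_ix_j^{\pm1}$. With \eqref{Gamma}, this gives
\[
\frac{\Delta^\circ_{\mu+\ve}}{\Delta^\circ_\mu}=\frac{\Gamma_\ve(x)}{\Gamma_{-\ve}(x')}\prod_{j\in J}\frac{\omega^\circ(z_j)}{\omega^\circ(1/qz_j)}.
\]
Substitute this into \eqref{adj}. Each $l\in K$ contributes $\br{x_l;u}\br{x_l;u^\dagger}$ to both sides. For $j\in J$, write $z=z_j$ and $z'=1/qz_j$. What remains to be checked is
\[
\br{z/u^\dagger,quz}\br{wz;\xi}=\br{z'/u,qu^\dagger z'}\br{qz'/w;\xi},
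\]
which follows from $\br{1/z}=-\br z$.
\end{proof}

\subsection{Proofs of Theorems \ref{DIFF} and \ref{PIERI}}

\begin{proof}[Proof of Theorem \ref{DIFF}]
Let $\lambda\subset(m^n)$. We first show that $E_{\lambda\kappa}=0$ for $\kappa\subsetneq\lambda$.

Let $b$ vary in $\mathbb C^*$, keeping the product $bc$ and the remaining parameters fixed. Then $\alpha$, $v$ and $w$ stay fixed. Every term of $\cD$ contains exactly $n$ factors $G$. So by (R2), the shift $(b,c)\mapsto(pb,c/p)$ multiplies the meromorphic function $E_{\lambda\kappa}$ of $b$ by $(c/pb)^n$. Unless this function vanishes identically, it therefore has only finitely many zeros modulo $p^{\mathbb Z}$.

The points $b_M=q^{-M}t^{1-n}/a$ are distinct modulo $p^{\mathbb Z}$. By (R2), for all large $M$ the finitely many functions $R_\nu(x|s)$ with $\nu\subset(m^n)$ and $s\in\{u,qu,v,v/q\}$ are defined and satisfy (R1) at $b=b_M$. At such a point, (R4) and Proposition \ref{prpadj} give
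\begin{align*}
E_{\lambda\kappa}\cdot\bigl(R_\kappa(x|u),R_\kappa(x|v)\bigr)_{u,v}
&=\bigl(\cD R_\lambda(x|qu),R_\kappa(x|v)\bigr)_{u,v}\\
&=C\bigl(R_\lambda(x|qu),\cD^\dagger R_\kappa(x|v)\bigr)_{qu,v/q}.
\end{align*}
By Proposition \ref{prptri}, $\cD^\dagger R_\kappa(x|v)$ involves only the $R_\nu(x|v/q)$ with $\nu\subset\kappa$. So the last pairing vanishes by (R4). Hence $E_{\lambda\kappa}$ vanishes at $b_M$ for all large $M$, and thus identically.

It remains to find $E_\lambda$. Evaluate \eqref{tri} at $x(\varnothing)$. By Lemma \ref{lembd}, only the shifts $\ve=(1^r)$ with $0\leq r\leq n$ contribute. By (R3) we have
\[
R_\lambda(x(\varnothing)|u)=1,\qquad R_\lambda(x((1^r))|qu)=\widehat R_{(1^r)}(\hat x(\lambda)|q\hat u),
\]
and $\widehat R_{(1^r)}(x|q\hat u)\in\cA_1(q\hat u)$. Therefore
\[
E_{\lambda\lambda}(\xi)=\Phi_\xi(\hat x(\lambda))\Big/\prod_{i=1}^n\br{\hat x_i(\lambda);\hat u}
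\]
for some $\Phi_\xi\in\Theta_1$ independent of $\lambda$.

By \eqref{tri}, for any $\xi$ and $\eta$ the element $\Phi_\xi(x)\prod_i\br{x_i;\eta}-\Phi_\eta(x)\prod_i\br{x_i;\xi}$ of $\Theta_2$ vanishes at every $\hat x(\lambda)$. It is zero by Lemma \ref{lemspan}(ii). So the periodic function $\Phi_\xi(x)/\prod_i\br{x_i;\xi}$ is independent of $\xi$. It therefore has no poles and is constant. Taking $\lambda=\varnothing$ and using the value of $E_\varnothing$, we find that the constant is $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PIERI}]
Evaluate Theorem \ref{DIFF} at $x(\mu)$, and use Lemma \ref{lembd} and (R3). We find that
\[
\prod_{i=1}^n\frac{\br{\xi;x_i}}{\br{\hat u;x_i}}\,\widehat R_\mu(x|\hat u)
=\sum_{\ve:\ \mu+\ve\in\Lambda_n}\frac{V_\ve(x(\mu))U_K(x(\mu))}{\cN}\,\widehat R_{\mu+\ve}(x|q\hat u)
\]
holds at $x=\hat x(\lambda)$ for every $\lambda\in\Lambda_n$. Both sides belong to $\cA_{\mu_1+1}(q\hat u)$, so they are equal by Lemma \ref{lemspan}(ii). Applying the hat involution gives the theorem.
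\end{proof}

\section{Solution of the recursion by lattice paths}\label{secpath}

Let $\mathcal P[l,\nu]$ be the set of sequences $\varnothing=\nu^0,\nu^1,\dots,\nu^l=\nu$ in $\Lambda_m$ with $\nu^i-\nu^{i-1}\in\{0,\pm1\}^m$. Such a sequence is a family of $m$ noncrossing Motzkin paths that start at height zero and end at the heights $\nu_1,\dots,\nu_m$.

\begin{thm}\label{PATH}
Let $r_1,\dots,r_l$ be the column lengths of $\kappa\in\Lambda_m$ in any order, and let $\lambda\subset(m^n)$. Then
\begin{align*}
\cC_{\nu\kappa}(u)&=\sum_{\mathcal P[l,\nu]}\ \prod_{i=1}^l\cL^{(r_i)}_{\nu^i,\nu^{i-1}}(t^{i-1-l}u),\\
P_\lambda(x|u)&=\sum_{\mathcal P[n,\lambda^*]}\ \prod_{i=1}^n\cL_{\nu^i,\nu^{i-1}}(x_i|t^{i-1-n}u).
\end{align*}
\end{thm}

\begin{proof}
For the first formula, iterate \eqref{REC}. For the second, apply \eqref{PL} $n$ times, starting from $\widetilde R_\varnothing(y|t^{-n}u)=1$, and compare with \eqref{PsiP}.
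\end{proof}

Only one sequence reaches $(n^m)$ in $n$ steps, and each of its weights has $K=\varnothing$. So the factor left unspecified in \eqref{Cauchy} is the single product
\begin{equation}\label{Pempty}
P_\varnothing(x|u)=\prod_{i=1}^n\cL_{(i^m),((i-1)^m)}(x_i|t^{i-1-n}u).
\end{equation}

\section{One column diagrams and degenerations}\label{secdeg}

\subsection{One column}

\begin{proof}[Proof of Corollary \ref{ONE}]
For $m=1$, the weight $\cL_{i+\ve,i}$ is obtained from Definition \ref{defD} in one variable with base $t$. Put $\beta=(abcd/t)^{1/2}$ and $s=t^i$. The parameters $(a,b,c,d,u)$ are replaced by $(\beta,ab/\beta,ac/\beta,ad/\beta,u\beta/a)$, and the variable by $\beta s$. Then $w$ becomes $1/\beta u$, and $\cN$ becomes $\cN_1=\br{bu,cu,du,bcdu/t}\br{a;u}$. Substitution in \eqref{defM} gives
\begin{align*}
\cL_{i+1,i}(\xi|u)&=A(s)\br{bcdus/t,bcdus}\br{u/s;\xi}/\cN_1,\\
\cL_{i-1,i}(\xi|u)&=B(s)\br{u/as,tu/as}\br{abcdus/t;\xi}/\cN_1.
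\end{align*}
The second expression vanishes for $i=0$, as it should. In one variable $V_0U_{\{1\}}=G(u)-V_1-V_{-1}$, whence
\[
\cL_{i,i}(\xi|u)=\frac{\br{a;\xi}}{\br{a;u}}-\cL_{i+1,i}(\xi|u)-\cL_{i-1,i}(\xi|u).
\]
By Jacobi's triple product, the constant term in $\xi$ of $\br{y;\xi}$ is $\chi(y)$. Now apply Theorem \ref{MAIN}.
\end{proof}

\subsection{The Koornwinder limit}\label{seclimit}

The weights are defined at $p=0$, and so are $P_\lambda$ and $\cC$, by Theorem \ref{PATH}. Set $p=0$ and let $u\to\infty$. Put $\Omega=q^{1/2}u/w$ and $\omega_0(z)=\br{az,bz,cz,dz}/\br{z^2,qz^2}$. For $s\in\{u,\rho_k\}$ and $|H|=k$, we have
\begin{gather*}
\br{z;u}\,g_s(z)\,\omega(z)\sim\Omega\,\omega_0(z),\qquad\cN\sim(-\hat u\Omega)^n,\\
G(\rho_0)\cdots G(\rho_{k-1})\prod_{l\in H}\frac{\br{x_l;u}}{\br{x_l;\rho_{k-1}}}\sim\Omega^k\prod_{l=0}^{k-1}\br{\alpha t^l;\xi}.
\end{gather*}
Comparing term by term with the coefficients displayed in \cite[Section 2.2]{DE}, we obtain
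\[
\Omega^{-n}\cD(\xi)\longrightarrow\sum_{k=0}^n\ \prod_{l=0}^{k-1}\br{\alpha t^l;\xi}\cdot D_{n-k},
\]
where $D_0=1$ and $D_1,\dots,D_n$ are van Diejen's operators. Accordingly, $u^m\cL_{\nu\mu}(\xi|u)$ tends to his Pieri coefficient for multiplication by $\psi(\xi)$, taken in the basis of Koornwinder polynomials $P_\nu(y\,|\,a,b,c,d\,|\,t,q)$ normalized to be $1$ at $(aq^{m-1},\dots,a)$.

By Theorem \ref{PATH} and Mimachi's Cauchy formula \cite[Theorem 2.1]{Mi}, $u^{mn}P_\lambda(x|u)$ then tends to a nonzero multiple of $P_\lambda(x\,|\,a,b,c,d\,|\,q,t)$. As $s\to\infty$ we also have $s^m\phi_m(z;s)\to\vartheta_m(z)$, and $\phi_r(z;s)\to\vartheta_r(z)$ for $r<m$. So $m_\lambda(x|u)$, after rescaling, tends to the usual monomial symmetric polynomial $m_\lambda(x)$.

\subsection{The deformed Catalan triangle}

Let $m=1$ and $p=0$. Then $\chi(y)=y+1/y$, and
\begin{gather*}
A(s)=\frac{(1-abcds/t)(1-abs)(1-acs)(1-ads)}{a\,(1-abcds^2/t)(1-abcds^2)},\\
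B(s)=\frac{a\,(1-s)(1-bcs/t)(1-bds/t)(1-cds/t)}{(1-abcds^2/t^2)(1-abcds^2/t)}.
\end{gather*}
As $u\to\infty$, the functions $uf_+$, $uf_-$ and $uf_0$ tend to $-A$, $-B$ and $A+B-a-1/a$ respectively. By induction on $j$, the limits
\[
\cC^0_{i,j}=\lim_{u\to\infty}\frac{\prod_{k=1}^j(t^{-k}u)}{\prod_{k=0}^{i-1}(-A(t^k))}\,\cC_{i,j}(u)
\]
exist and satisfy
\[
\cC^0_{i,j}=\cC^0_{i-1,j-1}+\bigl(A(t^i)+B(t^i)-a-1/a\bigr)\cC^0_{i,j-1}+A(t^i)B(t^{i+1})\,\cC^0_{i+1,j-1}.
\]
This is the recursion of \cite[Theorem 1.2]{HS2}. For $b=-a$ and $d=-c$ we have $A(s)+B(s)=a+1/a$, so the middle term disappears. In that case
\[
A(s/t)B(s)=\frac{(1-1/s)(1-t^2/sa^2c^2)(1+t/sa^2)(1+t/sc^2)}{(1-t/s^2a^2c^2)(1-t^3/s^2a^2c^2)},
\]
which is the function $f(s)$ of \cite[Theorem 1.1]{HS1}.

\end{document}
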